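# The Minimal Penalty for Deinterleaving Finite Memory Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Several Markov processes over disjoint alphabets are merged by a Markov switch, and the partition of the alphabet is to be recovered from the merged sequence, with no bound on the orders. Seroussi, Szpankowski and Weinberger proved that penalized maximum likelihood succeeds almost surely when each parameter is charged a sufficiently large multiple of $\log n$, and asked for the minimal penalty. We show that it is a constant. On alphabets of at least four symbols, a charge of $\lambda$ nats per parameter is strongly consistent for all interleaved processes if and only if $\lambda>\lambda^*$, where $\lambda^*\approx0.612$ is the maximum of an explicit Poisson expectation. In particular, Akaike's criterion is strongly consistent for the partition. The same costs identify all interleaved representations of the process, with no condition on the switch. The Markov orders need more: for them, a charge of $\beta\log\log n$ suffices exactly when $\beta>1$.

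## I. Introduction

A log file, a packet trace or a train of radar pulses may contain the output of several independent sources, with nothing to mark the source of each symbol. We consider the model of this situation studied by Seroussi, Szpankowski and Weinberger [1]. A finite alphabet is partitioned into blocks, and each block carries a Markov process. At each step a Markov switch chooses a block, whose process then emits one symbol. The result is an *interleaved Markov process* (IMP). To deinterleave a sample is to find a partition that is *compatible* with the process, that is, one for which such a representation exists. There may be several.

The scheme of [1] minimizes empirical entropy plus a penalty of $\lambda_n$ per parameter, over all partitions and all orders. Its main theorem [1, Theorem 4] takes $\lambda_n=\beta\log(n+1)$ and shows that the selected partition is eventually compatible and the selected orders are eventually correct. If the process is *domination-free*, a condition on the zero transitions of its switches, the scheme finds a canonical partition from which all compatible ones can be generated. The proof uses $\beta>1$ for the first claim and $\beta>3$ for the second. The minimal penalty is posed as an open problem in [1, Section V].

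In this paper we solve that problem and remove the domination hypothesis.

1. The partition is recovered whenever $\liminf\lambda_n>\lambda^*$ and $\lambda_n=o(n)$. Every constant penalty $\lambda\le\lambda^*$, including the critical one, fails on a single example with a memoryless switch.
2. For every IMP, thresholding the costs recovers the set of all compatible partitions.
3. The threshold for recovering the orders as well is $\log\log n$, with constant one.

Deinterleaving of first-order chains was introduced by Batu, Guha and Kannan [2]. Later work treats renewal components [3] and hidden Markov components [4]. For a single Markov chain of unbounded order, Csiszár and Shields [5] proved the consistency of BIC, and Csiszár [6] extended it to every positive multiple of $\log n$. Penalties of order $\log\log n$ were shown to suffice by Finesso [7] for bounded orders, and by van Handel [8] under a logarithmic cutoff. These results do not control a wrong partition, whose subsequences need not have finite memory.

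The principle that a minimal penalty equals the expected overfit of the largest models is due to Birgé and Massart [9]. Garivier and Lerasle [10] studied it for context trees with well-sampled contexts. Our threshold is determined by contexts that occur only a few times. We draw on the Poisson approximation of word counts [11], [12], and on the Poisson form of the bias of empirical entropy in sparse samples [13].

Section II gives definitions and reduces the problem to individual streams. Section III introduces $\lambda^*$ and the extremal example. Section IV states the main results. Their proofs are in Appendices A and B.

## II. Preliminaries

### A. Definitions

Logarithms are natural. We write $\tilde O(x)$ for a quantity bounded in absolute value by $x$ times a fixed power of the logarithm of the sample length, once that length is large. Constants, including those denoted by $c>0$, may depend on the process. They never depend on the orders or words being considered, unless these are said to be fixed.

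Let $\Pi=\{A_1,\dots,A_m\}$ be a partition of an alphabet $\mathcal A$ of size $\alpha\ge2$. It splits a sequence into $m+1$ *streams*. Stream $i$ consists of the symbols that lie in $A_i$. Stream $\mathrm w$, the switch stream, records the block of each symbol. Their alphabet sizes are $\alpha_i=|A_i|$ and $\alpha_{\mathrm w}=m$.

A *model* $(\Pi,\mathbf k)$ assigns an order $k_j\ge0$ to each stream, with $k_j=0$ if $\alpha_j=1$. Its number of parameters is
$$\kappa(\Pi,\mathbf k)=\sum_j(\alpha_j-1)\alpha_j^{k_j}.$$

Let $Z$ be a stationary ergodic process with law $P$, in which every symbol has positive probability. The model *fits* $P$ if there are conditional distributions $P_j$ such that, almost surely,
$$\Pr(Z_t=x\mid Z_{<t})=P_{\mathrm w}(A_i\mid s^{\mathrm w})\,P_i(x\mid s^i),\qquad x\in A_i. \tag{1}$$
Here the *context* $s^j$ consists of the last $k_j$ symbols of stream $j$. We call $P$ an IMP if some model fits it. We call $\Pi$ *compatible* if $(\Pi,\mathbf k)$ fits for some $\mathbf k$.

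This includes the IMPs of [1]. Their nonstationary versions are absolutely continuous with respect to the stationary ones, so almost sure statements carry over. We allow periodic streams, since the most economical representation of an aperiodic process can have one. An example is the sequence $abab\ldots$ with isolated $c$'s inserted at random.

### B. IMPs and finite-state sources

Fix a fitting model, and let $S_t$ be the vector of its contexts after time $t$. The state $S_{t-1}$ is a function of the past and determines the conditional law $P(\cdot\mid S_{t-1})$ of $Z_t$. Together with $Z_t$, it determines $S_t$. Thus $(S_t)$ is a finite Markov chain, irreducible on its support by ergodicity.

Now take any partition, compatible or not, and one of its streams $Y_1,Y_2,\dots$. Let $V_t$ be the value of $S$ just before $Y_t$ is emitted. Then $X_t=(V_t,Y_t)$ is a finite irreducible Markov chain. For a component stream, it is the chain $(S_{t-1},Z_t)$ watched on its visits to $A_i$. Given $V_t=v$ and $X_{<t}$, the symbol $Y_t$ has law $r(\cdot\mid v)$, where
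$$r(A_i\mid v)=P(A_i\mid v)\ \text{ for the switch},\qquad r(x\mid v)=\frac{P(x\mid v)}{P(A_i\mid v)}\ \text{ for stream } i.$$
Let $q$ denote stationary probabilities for $X$. The *true order* $k^*$ of the stream is the least $k$ for which $r(\cdot\mid V_t)$ is $q$-almost surely a function of $Y_{t-k}^{t-1}$. If there is none, $k^*=\infty$.

**Proposition 1.** *A model $(\Pi,\mathbf k)$ fits $P$ if and only if $k_j\ge k_j^*(\Pi)$ for every $j$.*

*Proof.* Summing (1) over $x\in A_i$ identifies its first factor with $P(A_i\mid S_{t-1})$. When this is positive, the second factor must be $r(x\mid S_{t-1})$. An identity between functions of the past holds almost surely on $\{P(A_i\mid S_{t-1})>0\}$ if and only if it holds almost surely on $\{Z_t\in A_i\}$. So (1) says exactly that each stream's $r$ is a function of its context. ∎

A compatible partition therefore has a well-defined order vector $\mathbf k^*(\Pi)$.

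## III. The critical constant

### A. Overfitting in one context

Let $U_x$ be Poisson with mean $x$. Put $f(0)=0$ and
$$\varphi(u,x)=u\log\frac ux-u+x,\qquad f(x)=E\varphi(U_x,x),\qquad g(x,y)=f(x)+f(y)-f(x+y).$$
If the two successors of a context have independent Poisson counts with means $x$ and $y$, then $g(x,y)$ is the expected log-likelihood gained by fitting that context. Define
$$\boxed{\ \lambda^*=\max_{x>0}\,\bigl[\,2f(x)-f(2x)\,\bigr]\ } \tag{2}$$
and let $x^*$ be a maximizer. Summing the series gives $x^*\approx1.6$ and $\lambda^*\approx0.612$. These numerical values are not used in the proofs.

**Lemma 1.**

(i) *$0\le f(x)\le\sqrt x$.*

(ii) *The function $g$ attains its supremum on $[0,\infty)^2$, and does so only on the diagonal. Moreover, $1/2<\lambda^*<\log2$.*

(iii) *For every probability vector $(q_1,\dots,q_a)$ with $a\ge2$,*
$$\sup_{x\ge0}\Bigl[\sum_y f(xq_y)-f(x)\Bigr]\le(a-1)\lambda^*.$$
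*The inequality is strict if the vector is positive and differs from $(\frac12,\frac12)$.*

The proof is in Appendix A. The lemma suggests that the hardest case is one in which a wrong partition exposes a fair coin and no compatible partition does.

### B. An extremal process

**Example 1.** Let $\alpha\ge4$, $\mathcal A=\{0,1,d\}\cup B$ and $\theta=3^{-5}$. A memoryless switch selects $\{0,1\}$, $\{d\}$ and $B$ with probabilities $(1-\theta)/2$, $\theta/2$ and $1/2$. The component on $\{0,1\}$ has order one, with $P_1(0\mid0)=1/3$ and $P_1(0\mid1)=1/4$. The component on $B$ is memoryless, chosen so that the symbols of $B\cup\{d\}$ have distinct positive probabilities under $P$.

Every compatible partition has $\{0,1\}$ as a block. To see this, let $A$ be the block containing $0$, and compare histories ending in $0x^k$ and $1x^k$, for $x\notin\{0,1\}$ and large $k$. If $x\in A$, they have the same context in $A$ but different ratios $P(0\mid\cdot)/P(x\mid\cdot)$. If $A=\{0\}$, they have the same switch context but different values of $P(A\mid\cdot)$. Both cases contradict (1).

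Consequently, every nonconstant stream of a compatible partition has order at most one, and its transition laws are positive and nonuniform. For the switch, this holds because $1/3<(1-\theta)/2<1/2$. On the other hand, $\Pi'=\{B,\{0,1,d\}\}$ is incompatible, and its switch stream is a fair coin.

## IV. The deinterleaving scheme

For a string $y^N$ and an order $k$, put $T=N-k$. For a word $w$ of length $k$ or $k+1$, let $N_w$ count its occurrences starting at positions $1,\dots,T$. The empirical entropy is
$$\hat H_k(y^N)=-\sum_{|s|=k}\sum_yN_{sy}\log\frac{N_{sy}}{N_s},$$
and is zero if $N\le k$. Let $\hat H_{\Pi,\mathbf k}(z^n)$ be the sum of $\hat H_{k_j}$ over the streams of $z^n$. The cost of a model is
$$C_{\Pi,\mathbf k}=\hat H_{\Pi,\mathbf k}(z^n)+\lambda_n\,\kappa(\Pi,\mathbf k).$$
The estimate $(\hat\Pi,\hat{\mathbf k})$ minimizes the cost over all models. As in [1], ties favor fewer blocks.

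**Theorem 1 (minimal penalty).**

(a) *Suppose $\liminf\lambda_n>\lambda^*$ and $\lambda_n=o(n)$. For every IMP, almost surely, $(\hat\Pi,\hat{\mathbf k})$ fits $P$ for all large $n$. In particular, $\hat\Pi$ is eventually compatible.*

(b) *For the IMP of Example 1 and every constant penalty $\lambda\in[0,\lambda^*]$,*
$$\limsup_{n\to\infty}\Pr(\hat\Pi\text{ is incompatible})>0.$$
*If $\lambda<\lambda^*$, then almost surely $\hat\Pi$ is incompatible infinitely often. For each $\lambda\in(0,\lambda^*)$, the latter also happens for some IMP with $\alpha=3$.*

*Hence, for each $\alpha\ge4$, a constant penalty $\lambda$ is strongly consistent for all IMPs if and only if $\lambda>\lambda^*$.*

To find every representation, put
$$\Delta_\Pi=\min_{\mathbf k}C_{\Pi,\mathbf k}-C_{\hat\Pi,\hat{\mathbf k}}.$$

**Theorem 2 (all representations).** *Suppose $\liminf\lambda_n>\lambda^*$ and $\lambda_n=\tilde O(1)$. For every IMP there is $c>0$ such that, almost surely for large $n$, we have $\Delta_\Pi=\tilde O(1)$ for compatible $\Pi$ and $\Delta_\Pi\ge n^c$ for incompatible $\Pi$. Thus*
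$$\bigl\{\Pi:\Delta_\Pi\le e^{\sqrt{\log n}}\bigr\}$$
*is eventually exactly the set of compatible partitions.*

**Theorem 3 (orders).** *Suppose $\liminf\lambda_n/\log\log n>1$ and $\lambda_n=o(n)$. For every IMP, almost surely for large $n$:*

(i) *for every compatible $\Pi$, the unique minimizer of $C_{\Pi,\mathbf k}$ is $\mathbf k^*(\Pi)$;*

(ii) *$\hat\Pi$ minimizes $\kappa(\Pi,\mathbf k^*(\Pi))$ among compatible partitions.*

*Conversely, if $0<\lambda_n\le\log\log n$ for large $n$, there is a memoryless $P$ for which, almost surely, $\hat{\mathbf k}\ne\mathbf k^*(\hat\Pi)$ infinitely often.*

**Remarks.**

- Since $\lambda^*<\log2$, one bit per parameter suffices in Theorems 1(a) and 2. So does Akaike's penalty $\lambda=1$.
- All three positive results cover $\lambda_n=\beta\log(n+1)$ for every $\beta>0$. This includes the value $\beta=1/2$ used in the experiments of [1].
- In the domination-free case, [1] describes the compatible partitions as memoryless refinements of a canonical one. Such a refinement either increases $\kappa$ or leaves the cost unchanged. Under that description, Theorem 3 and the tie-breaking rule return the canonical partition.
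- We condition on the first $k$ symbols of a stream, as in [5], while [1] uses a fixed initial state. The latter convention increases $\hat H_k$ by at most $k(1+\log N)$, which does not affect Theorems 1(a) and 2. The other statements are for the convention above.
- The converse in Theorem 1 concerns constant penalties. For $\alpha=3$ it locates the threshold but does not decide the critical value itself.

## Appendix A. Single streams: derivations

### A. Proof of Lemma 1

We have $\varphi\ge0$. By Jensen's inequality,
$$f(x)=xE\log(U_x+1)-x\log x\le x\log(1+1/x)\le\sqrt x.$$
This proves (i). Also $\varphi(u,x)\le(u-x)^2/x$, so the variables $\varphi(U_x,x)$, $x\ge1$, are uniformly integrable. The central limit theorem then gives $f(x)\to1/2$ as $x\to\infty$.

Put $\chi(u)=u\log u$. For integers $j\ge1$,
$$d_j:=\chi(j+1)-2\chi(j)+\chi(j-1)=\int_{-1}^1\frac{1-|t|}{j+t}\,dt>\frac1j. \tag{3}$$
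Differentiating $f(x)=E\chi(U_x)-\chi(x)$ twice gives
$$xe^xf''(x)=-1+\sum_{j\ge1}(jd_j-1)\frac{x^j}{j!}.$$
The right side increases strictly from $-1$ to $\infty$. So $f''$ has exactly one zero, and $f$ is eventually strictly convex. Hence $f$ eventually exceeds its limit, and attains a maximum $f(x_1)>1/2$.

As $\max(x,y)\to\infty$, we have $\limsup g(x,y)\le f(x_1)\le g(x_1,x_1)$. Thus $g$ attains its supremum, which exceeds $1/2$. Since $g$ vanishes on the axes, a maximizer is interior and satisfies
$$f'(x)=f'(y)=f'(x+y).$$
If $x\ne y$, Rolle's theorem gives two zeros of $f''$. So $x=y$.

Let $U,U'$ be independent Poisson variables of mean $x$. Put $J=U+U'$ and, when $J>0$, $t=(U-U')/J$. Then
$$g(x,x)=E\bigl[J\,D(\tfrac{1+t}2\,\|\,\tfrac12)\bigr],\qquad D(\tfrac{1+t}2\,\|\,\tfrac12)=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)}\le t^2\log2.$$
Since $E[t^2\mid J]=1/J$, we get $g(x,x)\le\Pr(J>0)\log2$. This proves (ii).

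For (iii), order the entries so that $q_a$ is smallest, and write
$$\sum_yf(xq_y)-f(x)=\sum_{y=2}^ag\bigl(x(q_1+\dots+q_{y-1}),\,xq_y\bigr).$$
Each term is at most $\lambda^*$. If $0<q_a<1/2$, the last term never equals $\lambda^*$. Its limits at $0$ and $\infty$ are $0$ and $1/2$, so its supremum is less than $\lambda^*$. ∎

### B. Word counts

Let $X$ be a finite irreducible chain, and let $Y_t$ be a function of $X_t$ with values in an alphabet of size $a$. We condition on $X_1$, which fixes the cyclic class of every $X_t$. For $h\le5\log T$, put $W_t=Y_t^{t+h-1}$. For words of length $h$ with $q(w)>0$, put
$$N_w=\#\{t\le T:W_t=w\},\qquad\mu_w=Tq(w).$$
Other words never occur. We use three standard facts about finite chains.

- **(F1)** We have $q(w)\ge e^{-O(h)}$. From any initial state, the probability of an event is at most a constant times its stationary probability.
- **(F2)** Expected numbers of visits to states differ from their stationary values by $O(1)$. Hence $EN_w=\mu_w+O(q(w))$.
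- **(F3)** The $\ell$-step laws from two states in the same cyclic class are within $O(\rho^\ell)$ in total variation, for some $\rho<1$.

We take $\ell=\lceil\log^2T\rceil$, so that $\rho^\ell$ is eventually smaller than any fixed power of $1/T$.

We also use Burkholder's inequality and the dual form of Doob's inequality [14], [15]. For martingale differences $D_t$, nonnegative variables $\xi_t$ and any filtration $(\mathcal F_t)$,
$$\Bigl\|\sum D_t\Bigr\|_p\le O(p)\Bigl\|\sum D_t^2\Bigr\|_{p/2}^{1/2}\quad(p\ge2),\qquad
\Bigl\|\sum E[\xi_t\mid\mathcal F_t]\Bigr\|_p\le p\Bigl\|\sum\xi_t\Bigr\|_p\quad(p\ge1). \tag{4}$$

**Lemma 2.** *Let $\Psi=\sum_w\psi_w(N_w)$, where $\psi_w$ has Lipschitz constant $c_w\le T$ on the nonnegative integers. For $p=2\lceil\log T\rceil$,*
$$\|\Psi-E\Psi\|_p\le\tilde O(1)\Bigl\|\sum_wc_w^2N_w\Bigr\|_{p/2}^{1/2}+1.$$

*Proof.* Let $\mathcal F_t=\sigma(X_1,\dots,X_t)$, and put
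$$D_t=E[\Psi\mid\mathcal F_t]-E[\Psi\mid\mathcal F_{t-1}],\qquad \zeta_t=\sum_{u\le T:\,|u-t|\le\ell}c_{W_u}.$$
By (F3), paths drawn from the conditional laws given $\mathcal F_t$ and given $\mathcal F_{t-1}$ can be coupled to agree outside $[t,t+\ell)$, except with probability $O(\rho^\ell)$. When they do, only windows $W_u$ with $|u-t|\le\ell$ can differ. Therefore
$$|D_t|\le E[\zeta_t\mid\mathcal F_t]+E[\zeta_t\mid\mathcal F_{t-1}]+O(T^2\rho^\ell).$$
Now apply Jensen's inequality, both parts of (4), and the bound $\sum_t\zeta_t^2\le(2\ell+1)^2\sum_wc_w^2N_w$. ∎

Take $\Psi=N_w$ and $x=\|N_w-\mu_w\|_p$. The lemma and (F2) give $x\le\tilde O(1)\sqrt{\mu_w+x}+O(1)$, so
$$\|N_w-\mu_w\|_p=\tilde O\bigl(\sqrt{1+\mu_w}\bigr). \tag{5}$$
There are only $T^{O(1)}$ words. By Markov's inequality, for each fixed $K$ there is $\Lambda=\tilde O(1)$ such that
$$\Pr\bigl(|N_w-\mu_w|\le\Lambda\sqrt{1+\mu_w}\ \text{ for all }w\bigr)\ge1-T^{-K}. \tag{6}$$

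Next we use the Chen–Stein bound [11, Theorem 1]. Let $I_t$ be indicators with means $p_t$, and let $\mathcal N_t\ni t$ be sets of indices. The total variation distance from $\sum I_t$ to the Poisson law of the same mean is at most
$$\frac{b_1+b_2}{\sum_tp_t}+b_3, \tag{7}$$
where
$$b_1=\sum_t\sum_{u\in\mathcal N_t}p_tp_u,\qquad b_2=\sum_t\sum_{u\in\mathcal N_t\setminus\{t\}}EI_tI_u,\qquad b_3=\sum_tE\bigl|E[I_t\mid I_u,\,u\notin\mathcal N_t]-p_t\bigr|.$$

**Lemma 3.** *Almost surely, for all large $T$ and all $h\le5\log T$,*
$$\sum_w\varphi(N_w,\mu_w)=\sum_wf(\mu_w)+\tilde O(a^{3h/4}).$$

*Proof.* **Truncation.** Take $\Lambda\ge\log^2T$ as in (6), with $K$ large. Let $J_w$ be the set of nonnegative integers within $\Lambda\sqrt{1+\mu_w}$ of $\mu_w$. Let $\psi_w(u)$ be the value of $\varphi(\cdot,\mu_w)$ at the point of $J_w$ nearest to $u$. We claim that
$$0\le\psi_w\le\tilde O(1),\qquad c_w=\tilde O\bigl((1+\mu_w)^{-1/2}\bigr). \tag{8}$$
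If $\mu=\mu_w\ge8\Lambda^2$, then $J_w\subset[\mu/2,3\mu/2]$. The claim follows from $\varphi\le(u-\mu)^2/\mu$ and $|\partial_u\varphi|\le2|u-\mu|/\mu$. If $\mu<8\Lambda^2$, then $\mu$ and all points of $J_w$ are $\tilde O(1)$, while $|\log\mu|=O(\log T)$ by (F1). The claim follows again.

**Concentration.** By (6), the sum in the lemma equals $\Psi=\sum_w\psi_w(N_w)$ with probability at least $1-T^{-K}$. By (5), (8) and Lemma 2, $\|\Psi-E\Psi\|_p=\tilde O(a^{h/2})$. So $\Psi-E\Psi=\tilde O(a^{h/2})$ with probability at least $1-T^{-3}$. The exceptional probabilities are summable over $T$ and $h$.

**The mean.** The probability that $U_{\mu_w}\notin J_w$ is at most $2e^{-\Lambda/4}$, and $E\varphi(U_{\mu_w},\mu_w)^2=T^{O(1)}$. Cauchy–Schwarz and (8) give
$$\Bigl|E\Psi-\sum_wf(\mu_w)\Bigr|\le1+\tilde O(1)\sum_wd_{\rm TV}(N_w,U_{\mu_w}). \tag{9}$$

Put $e=\lfloor h/2\rfloor$. Call $w$ *good* if it has no period $j\le e$ and its suffix $v$ of length $e$ satisfies $q(v)\le a^{-e/2}$. At most $2a^e$ words violate the first condition. At most $a^{e/2}$ suffixes violate the second. Hence all but $O(a^{3h/4})$ words are good.

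For good $w$, apply (7) to $I_t=\mathbf 1\{W_t=w\}$ with $\mathcal N_t=\{u:|u-t|\le2\ell\}$. Two occurrences of $w$ are more than $e$ apart, so the suffix $v$ of the second lies wholly after the first. By (F1) and the Markov property, $EI_tI_u=O(p_ta^{-e/2})$ for $u>t$. Also $p_u=O(a^{-e/2})$. The first term of (7) is therefore $\tilde O(a^{-h/4})$.

The windows before $\mathcal N_t$, the window $W_t$, and the windows after $\mathcal N_t$ are separated by at least $\ell$ steps. By (F3), their joint law is within $O(\rho^\ell)$ of the product of the three marginals. Thus $b_3=O(T\rho^\ell)$. Finally, by (F2), changing the Poisson mean from $EN_w$ to $\mu_w$ costs $O(q(w))=O(a^{-e/2})$ in total variation.

So each good word contributes $\tilde O(a^{-h/4})$ to the sum in (9), and each other word contributes at most $1$. ∎

### C. The cost of a stream

Consider a stream with $a\ge2$ symbols and length $N$, and put $T=N-k$. Define
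$$\mathcal E_k=\hat H_k(Y^N)+\sum_{t=1}^N\log r(Y_t\mid V_t),\qquad R_k=\sum_{t=k+1}^N\log\frac{r(Y_t\mid V_t)}{q(Y_t\mid Y_{t-k}^{t-1})},$$
$$G_k=\sum_{s,y}N_{sy}\log\frac{N_{sy}}{N_s\,q(y\mid s)},\qquad M_k=\sum_{s}\Bigl[\sum_yf(Tq(sy))-f(Tq(s))\Bigr],$$
where $s$ ranges over words of length $k$. Thus $R_k$ is the loss from approximation and $G_k\ge0$ is the gain from overfitting. The definitions and Lemma 1(iii) give
$$R_k-G_k-O(k)\le\mathcal E_k\le R_k-G_k,\qquad\mathcal E_k\ge-O(N),\qquad M_k\le\lambda^*(a-1)a^k. \tag{10}$$
If $k\ge k^*$, then $R_k=0$.

**Lemma 4.** *There is $\gamma>0$ such that, almost surely, the following hold for all large $N$ and all $k$ with $a^k\le N^2$:*

(i) *$G_k=M_k+\tilde O(a^{3k/4})$;*

(ii) *$R_k\ge-3\log N$;*

(iii) *$R_k\ge\sqrt N$ if $k<k^*$ and $a^k\le N^\gamma$.*

*For fixed $k$, $R_k/N$ converges almost surely to*
$$\delta_k=E_q\,D\bigl(r(\cdot\mid V_t)\,\|\,q(\cdot\mid Y_{t-k}^{t-1})\bigr),$$
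*which is positive if $k<k^*$.*

*Proof.* In this range, $k+1\le5\log T$ for large $N$. Part (i) follows from Lemma 3 and the identity
$$G_k=\sum_{s,y}\varphi(N_{sy},Tq(sy))-\sum_s\varphi(N_s,Tq(s)).$$
Successive conditioning gives $Ee^{-R_k}\le1$. So (ii) fails with probability at most $N^{-3}$ for each of $O(\log N)$ orders, and Borel–Cantelli applies.

If $k<k^*$, some context of length $k$ can be followed by two states $v,v'$ with $r(\cdot\mid v)\ne r(\cdot\mid v')$. Each of these two events has stationary probability at least $e^{-O(k+1)}$. There are finitely many states, so the distance between the two laws is bounded below independently of $k$. Pinsker's inequality gives $\delta_k\ge e^{-O(k+1)}$.

The variable $R_k$ is a linear combination of counts of words of length $k+1$ in $X$, with coefficients $O(k+1)$. Applying (6) to $X$ itself gives
$$R_k=T\delta_k+\tilde O\bigl(e^{O(k)}\sqrt T\bigr).$$
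This proves (iii) for small $\gamma$, and also the last assertion. ∎

### D. Fluctuations at the critical value

**Lemma 5.** *Let $Y$ be a sequence of fair coin flips, $T=\lfloor x^*2^{k+1}\rfloor$ and $N=T+k$. There is $c>0$ such that, for all large $k$,*
$$\Pr\bigl(G_k\ge\lambda^*2^k+T^{1/3}\bigr)\ge c.$$

*Proof.* Write
$$G=G_k=\sum_{|w|=k+1}\chi(N_w)-\sum_{|w|=k}\chi(N_w)+T\log2.$$
By (6), all these counts are $\tilde O(1)$ outside an event of probability $O(T^{-20})$. Since $0\le G\le T$, that event contributes $o(1)$ to all the moments below. Pointwise bounds are stated off that event.

**The mean.** For $h\in\{k,k+1\}$, use (7) with $\mathcal N_t=\{u:|u-t|<h\}$. Now $b_3=0$, and
$$d_{\rm TV}(N_w,U_{\mu_w})\le2h2^{-h}+2\sum_{j<h:\ w\text{ has period }j}2^{-j}.$$
At most $2^j$ words have period $j$, so these distances sum to $O(h)$. By (9),
$$EG=M_k+\tilde O(1)=\lambda^*2^k+\tilde O(1).$$

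**Differences.** Let $\partial_tG$ be the value of $G$ with $Y_t=1$ minus its value with $Y_t=0$. A bit lies in $O(k)$ windows, so $\partial_tG=\tilde O(1)$, and likewise $\partial_s\partial_tG=\tilde O(1)$.

If $|s-t|>k$, then $\partial_s\partial_tG=0$ unless there is a *coincidence*: for some values of the two bits, a window covering $s$ and a window covering $t$ spell the same word. The windows covering $s$ can spell $O(k)$ words. Within Hamming distance one of these lie $O(k^2)$ words, each occurring $\tilde O(1)$ times. Hence, for every $s$,
$$\#\{t:\partial_s\partial_tG\ne0\}=\tilde O(1). \tag{11}$$

**The variance.** Let $\widehat G(S)$ be the Fourier–Walsh coefficients of $G$, and put $m_i=\sum_{S\ne\emptyset}|S|^i\widehat G(S)^2$. Then
$$m_0=\sigma^2:=\operatorname{Var}G,\qquad m_1=\tfrac14\sum_sE(\partial_sG)^2,\qquad m_2-m_1=\tfrac1{16}\sum_{s\ne t}E(\partial_s\partial_tG)^2.$$
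The event $\{\partial_s\partial_tG\ne0\}$ does not depend on $Y_t$, so
$$E(\partial_s\partial_tG)^2\le4E\bigl[(\partial_sG)^2\,\mathbf 1\{\partial_s\partial_tG\ne0\}\bigr].$$
With (11), this gives $m_2\le\tilde O(1)\,m_1+o(1)$ and $m_2=\tilde O(T)$.

To bound $m_2$ below, take $s>k$ and $s+2k<t\le T$. The event
$$Y_{s-k+1}^s=Y_t^{t+k-1},\qquad Y_{s-k}\ne Y_{t-1},\qquad Y_{s+1}\ne Y_{t+k}$$
has probability $2^{-k-2}$. It produces exactly one coincidence at this relative shift.

A specified coincidence at another shift, with a specified pattern of flips of the two bits, imposes at least $k$ further equations over $\mathbb F_2$. Each equation links a position near $s$ to a position near $t$. The old and new equations form two matchings with different shifts. Their union has no cycle, so the equations are independent. The conditional probability of any further coincidence is thus $O(k^22^{-k})$.

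When there is none, only the count of $v=Y_t^{t+k-1}$ depends on both bits. By (3), $|\partial_s\partial_tG|=d_{N_v-1}\ge1/\tilde O(1)$. Summing over $s$ and $t$ gives $m_2\ge T/\tilde O(1)$. Hence $m_1\ge T/\tilde O(1)$, and Cauchy–Schwarz gives
$$\sigma^2\ge m_1^2/m_2\ge T/\tilde O(1). \tag{12}$$

**The fourth moment.** Let $\mathcal F_t=\sigma(Y_1,\dots,Y_t)$. The martingale differences of $G$ are $(Y_t-\frac12)u_t$, where $u_t=E[\partial_tG\mid\mathcal F_{t-1}]$. Put $Q=\sum_tu_t^2$, so that $EQ=4\sigma^2$. By (4),
$$E(G-EG)^4=O(\sigma^4+\operatorname{Var}Q).$$
Let $u_t^0,u_t^1$ be the values of $u_t$ with $Y_s=0,1$. Then
$$|\partial_sQ|\le\Bigl(\max_t|u_t^0|+\max_t|u_t^1|\Bigr)\sum_{t>s}E\bigl[\,|\partial_s\partial_tG|\bigm|\mathcal F_{t-1}\bigr].$$
The first factor is $\tilde O(1)$ in $L^4$, by Doob's maximal inequality for the conditional expectations of $\max_t|\partial_tG|$. The second is $\tilde O(1)$ in $L^4$ by (4) and (11). The Efron–Stein inequality now gives
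$$\operatorname{Var}Q\le\tfrac14\sum_sE(\partial_sQ)^2=\tilde O(T)=o(\sigma^4).$$

Thus $\xi=(G-EG)/\sigma$ has mean zero, variance one and bounded fourth moment. By Hölder's inequality, $E\xi_+=\frac12E|\xi|$ is bounded below. The Paley–Zygmund inequality gives $\Pr(\xi\ge c)\ge c$. Together with (12) and the estimate of $EG$, this proves the lemma. ∎

## Appendix B. The deinterleaving scheme: derivations

Put $L_n=-\sum_{t\le n}\log P(Z_t\mid S_{t-1})$. For every partition, $P(x\mid v)$ is the product of the switch and component laws $r$. Therefore
$$C_{\Pi,\mathbf k}-L_n=\sum_j\Bigl[\mathcal E^{(j)}_{k_j}+\lambda_n(\alpha_j-1)\alpha_j^{k_j}\Bigr]. \tag{13}$$
Streams with one symbol contribute zero. By the ergodic theorem, each stream length is asymptotic to a positive multiple of $n$. There are finitely many partitions, so Lemma 4 holds for all their streams at once. By (10), every fitting model satisfies
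$$C_{\Pi,\mathbf k}-L_n\le\lambda_n\kappa. \tag{14}$$

### A. Derivation of Theorems 1(a) and 2

Assume $\liminf\lambda_n>\lambda^*$. Choose $\eta\in(0,1/2)$ with $(1-\eta)\lambda_n\ge\lambda^*+\eta$ for large $n$. By Young's inequality, $\tilde O(a^{3k/4})\le\eta a^k+\tilde O(1)$. So (10) and Lemma 4(i) give, for $a^k\le N^2$,
$$\mathcal E_k+\lambda_n(a-1)a^k\ge R_k+\eta\lambda_n(a-1)a^k-\tilde O(1).$$
For $a^k>N^2$, the left side is at least $\eta\lambda_n(a-1)a^k$, because $\mathcal E_k\ge-O(N)$.

Sum over the streams, and use Lemma 4 and Proposition 1. Almost surely, for large $n$ and all models,
$$C_{\Pi,\mathbf k}-L_n\ge\eta\lambda_n\kappa+\Gamma-\tilde O(1), \tag{15}$$
where we may take:

- $\Gamma=0$ for every model;
- $\Gamma=n^{1/3}$ for nonfitting models with $\kappa\le n^{\gamma_0}$, for some $\gamma_0>0$;
- $\Gamma=cn$ for nonfitting models in any fixed finite list, with $c$ depending on the list.

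**Lemma 6.** *Assume also that $\lambda_n=o(n)$, and fix a fitting model with $\kappa_0$ parameters. Almost surely, for large $n$, every model of no greater cost fits $P$ and has $\kappa=\tilde O(1)$.*

*Proof.* By (14) and (15), such a model satisfies
$$\eta\lambda_n\kappa+\Gamma\le\lambda_n\kappa_0+\tilde O(1).$$
In particular, $\kappa\le\kappa_0/\eta+\tilde O(1)/\lambda_n=\tilde O(1)$. Suppose the model does not fit. If $\lambda_n\le n^{1/4}$, taking $\Gamma=n^{1/3}$ gives a contradiction. If $\lambda_n>n^{1/4}$, then $\kappa\le\kappa_0/\eta+1$. This leaves a fixed finite list, and $\Gamma=cn$ contradicts $\lambda_n=o(n)$. ∎

*Proof of Theorem 1(a).* Apply Lemma 6 to the minimizer. ∎

*Proof of Theorem 2.* By (14) and (15), the overall minimum cost is $L_n+\tilde O(1)$. So is the minimum for each compatible partition. No model on an incompatible partition fits. Treating $\kappa\le n^{\gamma_0}$ and $\kappa>n^{\gamma_0}$ separately in (15), all such models cost at least
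$$L_n+\min\{n^{1/3},\,\eta\lambda_nn^{\gamma_0}\}-\tilde O(1).\qquad∎$$

### B. Derivation of Theorem 1(b)

Let $P$ be as in Example 1. If $\lambda=0$, the one-block partition attains cost zero and wins the tie. It is incompatible. From now on, let $\lambda>0$.

Consider the lengths $n=\lfloor x^*2^{k+1}\rfloor+k$. On the incompatible partition $\Pi'$, use order $k$ for the switch, order $0$ for $B$, and order $k'=\lfloor\frac14\log_3n\rfloor$ for $\{0,1,d\}$. In the last stream, every context except $d^{k'}$ determines $r$. The probability that $d^{k'}$ occurs is at most $n\theta^{k'}=O(n^{-1/4})$, which is summable along these lengths. So eventually all three approximation losses vanish, and this model satisfies
$$C-L_n\le\lambda2^k-G_k+O(n^{1/4}), \tag{16}$$
where $G_k$ is the gain on a fair coin.

**The case $\lambda<\lambda^*$.** By Lemma 4(i), $G_k=\lambda^*2^k+o(n)$. The right side of (16) is therefore eventually at most $-cn$.

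Consider a nonconstant stream of a compatible partition, with $a$ symbols and any candidate order $l$. Its transition laws are nonuniform. So the largest of their sums $\sum_y\sqrt{q(y\mid\cdot)}$, which we call $\varrho$, lies in $[1,\sqrt a)$. By Lemma 1(i),
$$M_l\le\sqrt n\sum_{|w|=l+1}\sqrt{q(w)}=O(\sqrt n\,\varrho^l).$$
For fixed $K$, this is $o(n)$ uniformly over $a^l\le Kn$. In that range, (10) and Lemma 4 give $\mathcal E_l\ge-o(n)$. For $a^l>Kn$ with $K$ large, $\mathcal E_l+\lambda(a-1)a^l\ge0$ by (10).

By (13), every model on a compatible partition costs at least $L_n-o(n)$. So $\hat\Pi$ is almost surely incompatible at all large lengths of the chosen form.

**The case $\lambda=\lambda^*$.** For each nonconstant stream of a compatible partition, the laws $q(\cdot\mid s)$ range over finitely many positive nonuniform vectors. The strict part of Lemma 1(iii) gives $M_l\le(\lambda^*-\eta)(a-1)a^l$ for some $\eta>0$. As in the derivation of (15), every model on a compatible partition eventually costs at least $L_n-\tilde O(1)$.

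By Lemma 5, the right side of (16) is at most $-n^{1/3}/2$ with probability bounded away from zero. This proves the claim.

**Three symbols.** Fix $\lambda\in(0,\lambda^*)$. Take a first-order chain on $\{0,1,d\}$ that emits $d$ with probability $1/2$ from every state. It emits $0$ with probability $1/4+\varepsilon$ after $d$, and with probability $1/4$ otherwise.

The histories $0^l$ and $0^ld$ exclude the block $\{0,1\}$. The histories $d^l$ and $d^l1$ exclude $\{0,d\}$, and $d^l$ and $d^l0$ exclude $\{1,d\}$. So the only nonconstant stream of a compatible partition is $Z$ itself, whose transition laws are nonuniform. As above, all models on compatible partitions cost at least $L_n-o(n)$.

On $\{\{0,1\},\{d\}\}$, the switch is a fair coin. With switch order $k$ and component order $0$, at the same lengths as before,
$$C-L_n\le-(\lambda^*-\lambda)2^k+\delta_0n+o(n),$$
where $\delta_0$ refers to the stream on $\{0,1\}$. Since $\delta_0\to0$ as $\varepsilon\to0$, this is eventually at most $-cn$ for small $\varepsilon>0$. ∎

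### C. Derivation of Theorem 3

The next lemma uses the method of mixtures [16]. For a model, write $G=\sum_jG^{(j)}_{k_j}$.

**Lemma 7.** *Fix $b,\varepsilon>0$. Almost surely, for large $n$, every fitting model with $\kappa\le(\log n)^b$ satisfies*
$$G\le(1+\varepsilon)\log\log n+O(\kappa).$$

*Proof.* Fix a fitting model and an integer $i\ge1$. Let $s$ range over the positive-probability contexts of its nonconstant streams. There are at most $\kappa$ of them. Each law $q_s=q(\cdot\mid s)$ is one of the finitely many laws $r(\cdot\mid v)$, so its positive entries are bounded below.

Put $m_s=2^iq(s)$, and distinguish one symbol in the support of $q_s$. Let $u$ be an integer vector indexed by the rest of the support. Add $u/\sqrt{m_s}$ to those entries of $q_s$, and adjust the distinguished entry to keep the sum one. If the result $\theta_{s,u}$ is a probability vector, give it weight $3^{-\alpha}e^{-\|u\|_1}$. These weights sum to at most one.

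Use product weights over the contexts, and let $\mathcal M_n$ be the weighted sum of the likelihood ratios
$$\prod_{s,y}\bigl(\theta_{s,u_s}(y)/q_s(y)\bigr)^{N_{sy}}.$$
Because the model fits, $\mathcal M_n$ is a nonnegative supermartingale with initial value at most one. By the maximal inequality,
$$\Pr\Bigl(\sup_n\log\mathcal M_n\ge(1+\varepsilon)\log i+\kappa\Bigr)\le i^{-1-\varepsilon}e^{-\kappa}.$$
This is summable over $i$ and over all models. So, almost surely, none of these events occurs for large $i$.

Now let $2^i\le n<2^{i+1}$ and $\kappa\le(\log n)^b$. By (F1), every positive $q(sy)$ is at least $1/\tilde O(1)$. By (6), uniformly over these models, $N_s$ is comparable to $m_s$, $m_s\to\infty$, and the empirical law $\hat q_s$ approaches $q_s$. Rounding gives $u_s$ with
$$\|\theta_{s,u_s}-\hat q_s\|_1=O(m_s^{-1/2}),\qquad\text{hence}\qquad N_sD(\hat q_s\,\|\,\theta_{s,u_s})=O(1).$$
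Put $g_s=N_sD(\hat q_s\,\|\,q_s)$, so that $G=\sum_sg_s$. By Pinsker's inequality,
$$\|u_s\|_1=O(\sqrt{g_s}+1)\le\varepsilon g_s+O(1).$$
Keeping only this term of the mixture gives $\log\mathcal M_n\ge(1-\varepsilon)G-O(\kappa)$. Since $\log i=\log\log n+O(1)$, the lemma follows after renaming $\varepsilon$. ∎

*Proof of Theorem 3.* Fix a fitting model with $\kappa_0$ parameters, and consider a model of no greater cost. By Lemma 6, for large $n$ it fits and has $\kappa=\tilde O(1)$. Since $\sum_jk_j\le\kappa$, relations (10), (13), (14) and Lemma 7 give
$$\lambda_n(\kappa-\kappa_0)\le(1+\varepsilon)\log\log n+O(\kappa).$$
If $\kappa>\kappa_0$, then $\kappa\le(\kappa_0+1)(\kappa-\kappa_0)$. Hence $\lambda_n\le(1+\varepsilon)\log\log n+O(1)$, which is false for small $\varepsilon$ and large $n$. So $\kappa\le\kappa_0$. Applying this to $(\Pi,\mathbf k^*(\Pi))$ for each compatible $\Pi$, and using Proposition 1, proves (i) and (ii).

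For the converse, let $P$ be memoryless with $P(d)=1/2$ for one symbol $d$. Every partition is compatible with $\mathbf k^*=\mathbf 0$. All these models have $\alpha-1$ parameters and the same cost. On $\{\{d\},\mathcal A\setminus\{d\}\}$, raising the switch order to one adds one parameter.

Code that switch stream by fair signs $\xi_t$. Then $\Sigma_n=\sum_{t<n}\xi_t\xi_{t+1}$ is a simple random walk. The decrease in empirical entropy is at least $n-1$ times the empirical mutual information of adjacent signs. By Pinsker's inequality, this information is at least half their squared empirical covariance. By the law of the iterated logarithm, that covariance is $\Sigma_n/(n-1)+O(n^{-1}\log\log n)$. The decrease is therefore at least
$$\frac{\Sigma_n^2}{2(n-1)}-o(1).$$
The Kolmogorov–Erdős test [17] gives $\Sigma_n^2\ge n(2\log\log n+\log\log\log n)$ infinitely often, almost surely. At all large such $n$, the decrease exceeds $\lambda_n$, so $\hat{\mathbf k}\ne\mathbf 0$. ∎

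## References

[1] G. Seroussi, W. Szpankowski and M. J. Weinberger, "Deinterleaving finite memory processes via penalized maximum likelihood," arXiv:1108.5212, 2011; *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[2] T. Batu, S. Guha and S. Kannan, "Inferring mixtures of Markov chains," *Proc. COLT*, 2004.

[3] J. Pinsolle, O. Goudet, C. Enderli, S. Lamprier and J.-K. Hao, "Deinterleaving of discrete renewal process mixtures with application to electronic support measures," arXiv:2402.09166, 2024.

[4] J. Bao, M. Zhu, Y. Li and S. Wang, "Representation and de-interleaving of mixtures of hidden Markov processes," arXiv:2406.00416, 2024.

[5] I. Csiszár and P. C. Shields, "The consistency of the BIC Markov order estimator," *Ann. Statist.*, vol. 28, 2000.

[6] I. Csiszár, "Large-scale typicality of Markov sample paths and consistency of MDL order estimators," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

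[7] L. Finesso, *Consistent Estimation of the Order for Markov and Hidden Markov Chains*, Ph.D. thesis, University of Maryland, 1990.

[8] R. van Handel, "On the minimal penalty for Markov order estimation," *Probab. Theory Related Fields*, vol. 150, 2011.

[9] L. Birgé and P. Massart, "Minimal penalties for Gaussian model selection," *Probab. Theory Related Fields*, vol. 138, 2007.

[10] A. Garivier and M. Lerasle, "Oracle approach and slope heuristic in context tree estimation," arXiv:1111.2191, 2011.

[11] R. Arratia, L. Goldstein and L. Gordon, "Two moments suffice for Poisson approximations: the Chen–Stein method," *Ann. Probab.*, vol. 17, 1989.

[12] G. Reinert, S. Schbath and M. S. Waterman, "Probabilistic and statistical properties of words: an overview," *J. Comput. Biol.*, vol. 7, 2000.

[13] L. Paninski, "Estimation of entropy and mutual information," *Neural Comput.*, vol. 15, 2003.

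[14] D. L. Burkholder, "Distribution function inequalities for martingales," *Ann. Probab.*, vol. 1, 1973.

[15] A. M. Garsia, *Martingale Inequalities*, Benjamin, 1973.

[16] H. Robbins, "Statistical methods related to the law of the iterated logarithm," *Ann. Math. Statist.*, vol. 41, 1970.

[17] P. Erdős, "On the law of the iterated logarithm," *Ann. of Math.*, vol. 43, 1942.
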